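\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}

\title[Curves of Prescribed Genus]{Curves of Large Prescribed Genus that Attain the Drinfeld--Vl\u{a}du\c{t} Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

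\begin{document}

\begin{abstract}
  Let $q$ be a square. We show that there is a curve of genus $g$ over $\FF_q$
  with at least $(\sqrt{q}-1)(g-1)$ rational points whenever $g-1$ is divisible
  by $k!$ for some $k \ge C_q\sqrt{\log g}\,\log\log g$. This determines the
  maximum number of rational points asymptotically in all such genera.
\end{abstract}

\maketitle

\section{Introduction}

Write $N_q(g)$ for the largest number of rational points on a curve of genus $g$
over $\FF_q$. When $q$ is fixed and $g$ grows, the Weil bound is superseded by the
bound of Drinfeld and Vl\u{a}du\c{t} \cite{DV}:
\begin{equation}
  \label{eq:DV}
  N_q(g) \le (\sqrt{q}-1+o(1))\,g.
\end{equation}
For square $q$, Ihara \cite{Ihara81} and Tsfasman, Vl\u{a}du\c{t}, and Zink
\cite{TVZ} found modular and Shimura curves that meet this bound. These curves
determine $\limsup N_q(g)/g$, but they come with genera that we do not get to
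choose.

The problem is quite different when the invariants of the curve are specified in
advance. Faber and Grantham \cite{FG} prescribed both the genus and the gonality
of a binary curve and found the maximum number of points through genus~5. Their
conjecture for fixed gonality and large genus was proved by Vermeulen
\cite{Vermeulen}. A curve of gonality $\gamma$ has at most $\gamma(q+1)$ points,
so the gonality must grow with the genus if we hope to approach \eqref{eq:DV}. In
that range, Serre \cite{Serre} asked whether $\liminf N_q(g)/g$ is positive.
Elkies, Howe, Kresch, Poonen, Wetherell, and Zieve \cite{EHKPWZ} showed that it
is, and for square $q$ they reached a little less than half of the bound
\eqref{eq:DV} in every large genus. This leaves the question,
\begin{quote}
  \textit{For which genera $g$ is the Drinfeld--Vl\u{a}du\c{t} bound attained?}
\end{quote}
The genera of the curves $X_0(N)$ form a set of density zero \cite{CWZ}. Ballet
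and Zykin \cite{BZ} and Randriambololona \cite{Randriam} used primes in short
intervals to find optimal families over $\FF_{p^2}$ in which the gap after genus
$g$ is $O(g^{0.525})$. We attain the bound at every integer that satisfies an
explicit congruence, whose modulus is smaller than any power of $g$.

\begin{theorem}
  \label{thm:main}
  Let $q$ be a square prime power. There is a constant $C = C(q)$ such that
  \[
  N_q(g) \ge (\sqrt{q}-1)(g-1)
  \]
  whenever $g \ge 3$ and $g \equiv 1 \pmod{k!}$ for some integer
  $k \ge C\sqrt{\log g}\,\log\log g$.
\end{theorem}

Combining this with \eqref{eq:DV} gives the following consequence.

\begin{corollary}
  As $g \to \infty$ through the genera in Theorem~\ref{thm:main}, we have
  $N_q(g) \sim (\sqrt{q}-1)g$. These genera include $n!+1$ for all large $n$. For a
  suitable $C'$ and all large $x$, they meet the interval
  \[
  \left[\,x,\ x + \exp\left(C'\sqrt{\log x}\,(\log\log x)^2\right)\right].
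  \]
\end{corollary}

We do not prove that $N_q(g)/g$ converges. Our curves carry a large elementary
abelian 2-group of automorphisms, which forces a large power of 2 to divide
$g-1$, so this construction cannot reach every genus. We also have nothing to say
about nonsquare $q$, and the constant $C$ is ineffective.

Here is the plan. If the elliptic points of a compact Shimura curve all have
order~2, then its genus satisfies
\begin{equation}
  \label{eq:GB}
  g - 1 = \frac{\text{area}}{4\pi} - \frac{\#\{\text{elliptic points}\}}{4}.
\end{equation}
The area is essentially a product of numbers $\ell \pm 1$ with $\ell$ prime, and
the number of elliptic points can be about as large as $\sqrt{g}$. In
Section~\ref{sec:primes} we bring the first term within $g^{0.493}$ of our
target. We then hold the area fixed and prescribe the second term \emph{exactly}.
The key observation is that an involution stays nontrivial modulo every prime
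of the level. If the level structure is a Klein four-group at each of many
primes, then counting elliptic points amounts to counting the solutions of a
system of Boolean constraints, and we are free to design that system.
Section~\ref{sec:shimura} collects the facts we need about Shimura curves,
Section~\ref{sec:klein} designs the constraints, and Section~\ref{sec:genus}
builds the curves.

The analytic part of the proof depends on a Type~II estimate from a recent
preprint of OpenAI \cite{OpenAI}, which we state as Theorem~\ref{thm:typeII} and
use without reproving. All of our other inputs are published. A relative of our
Proposition~\ref{prop:multiplier} appears in \cite[Cor.~37]{Chowla}; we need the
additional feature that the multipliers all divide one small integer. Products of
shifted primes in short intervals are also studied in \cite{Totients}. Passing
below the square root by means of one long unrestricted variable is an idea
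familiar from work on smooth numbers, such as \cite{Harman}. The economy in
Section~\ref{sec:klein} is modeled on the standard way of evaluating a table with
few nonlinear gates \cite{BPP}.

A \textbf{curve} is always smooth, proper, and geometrically irreducible. The
square $q = p^{2e}$ is fixed throughout, and implied constants may depend on it.
We write $P^-(n)$ for the least prime factor of $n$.


\section{Generalities on Shimura curves}
\label{sec:shimura}

We begin by fixing a totally real cyclic field $F$ with a prime $\fp$ of norm
$\sqrt{q}$. If $e = 1$, set $f = 1$ and $F = \QQ$. Otherwise, set
$F = \QQ(\zeta_f)^+$, where $f \ge 5$ is a prime such that $p$ has order $e$ in
$(\ZZ/f)^\times/\{\pm 1\}$. By Zsigmondy's theorem, a primitive prime divisor of
$p^{2e}-1$ will do, except when $q = 64$; in that case we take $f = 7$.

Let $B$ be a quaternion division algebra over $F$ that is split at $\fp$ and at
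exactly one real place. Let $B^+$ be the group of elements of totally positive
reduced norm. A subgroup $\Gamma \subset B^+/F^\times$ is \textbf{admissible} if it
is cut out by a compact open subgroup $U \subset \hat B^\times/\hat F^\times$ of the
form $\PGL_2(\mathcal{O}_\fp) \times U^\fp$. It acts on the upper half plane $\fH$
with compact quotient. The next result is due to Ihara
\cite{Ihara81, Ihara99}; we recall why elliptic points do no harm.

\begin{proposition}
  \label{prop:ihara}
  If $\Gamma$ is admissible and $\Gamma\backslash\fH$ has genus $g$, then
  $N_q(g) \ge (\sqrt{q}-1)(g-1)$.
\end{proposition}

\begin{proof}
  Pass to a sufficiently small normal level subgroup, leaving the level at $\fp$
  unchanged. The resulting Shimura curve has good reduction at $\fp$, and the
  covering group acts on its smooth model. A geometric component of the special
  fiber, of genus $g'$ say, has $(\sqrt{q}-1)(g'-1)$ supersingular points, and the
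  $q$-power Frobenius acts on the supersingular points through the center
  $\hat F^\times$. See \cite{Ihara99} and \cite[\S11]{Carayol}.

  Now take the quotient of the special fiber by the covering group, which
  includes the center. The supersingular points become $\FF_q$-rational, so every
  geometric component of the quotient is defined over $\FF_q$. The component
  corresponding to $\Gamma\backslash\fH$ has genus $g$, as one sees by taking
  invariants in \'etale $H^1$. If $D$ is the degree of the covering of
  $\Gamma\backslash\fH$ by a component upstairs, then our curve has at least
  $(\sqrt{q}-1)(g'-1)/D$ rational points. Riemann--Hurwitz gives
  $(g'-1)/D \ge g-1$.
\end{proof}

Let $\cA$ be a finite set of odd primes of $F$ that generates the narrow class
group and does not contain $\fp$. Assume that the finite ramified primes of $B$
are exactly the $v \in \cA$ with $Nv \equiv 3 \pmod 4$. Take an Eichler order whose
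level is the product of the other primes in $\cA$, and let $\Gamma_*$ be its
normalizer in $B^+/F^\times$. This group is admissible. The hypothesis on the class
group says that the associated adelic Shimura curve is connected, and the volume
formula \cite{Borel} reads
\begin{equation}
  \label{eq:area}
  a_* := \frac{\mathrm{area}(\Gamma_*\backslash\fH)}{4\pi}
  = c_F \prod_{v \in \cA} \frac{Nv \pm 1}{2}.
\end{equation}
Here $c_F > 0$ is a rational number that depends only on $F$, and the minus sign
occurs at the ramified primes.

Let $\cG \subset F^\times/F^{\times 2}$ be the group of totally positive classes with
even valuation outside $\cA$. Its order depends only on $F$ and $\#\cA$. The reduced
norm maps $\Gamma_*$ to $\cG$. For $m \in \cG$, let $|m|$ be the product of the $Nv$ for
which $v(m)$ is odd, and set
\[
\mu(m) = \sum_\gamma \frac{2}{\#Z(\gamma)}.
\]
The sum is over conjugacy classes of involutions $\gamma \in \Gamma_*$ of norm $m$,
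and $Z(\gamma)$ is the stabilizer in $\Gamma_*$ of the fixed point of $\gamma$. The
orders of these stabilizers are bounded in terms of $F$, so the denominator of
$\mu(m)$ is too. We say that $m$ is \textbf{live} if, for each $v \in \cA$, either
$v(m)$ is odd or $m$ is a square in $F_v$.

\begin{lemma}
  \label{lem:mu}
  If $m$ is live, then
  $|m|^{1/2-\varepsilon} \ll \mu(m) \ll |m|^{1/2+\varepsilon}$, with constants
  depending only on $F$, $\#\cA$, and $\varepsilon > 0$.
\end{lemma}

\begin{proof}
  An involution of norm $m$ is the image of $\sqrt{-m}$ under an embedding of
  $F(\sqrt{-m})$ into $B$. Eichler's count of embeddings \cite[Ch.~30]{Voight}
  expresses $\mu(m)$, up to a factor bounded above and below, as the class number
  of $F(\sqrt{-m})$ times a product of local embedding numbers. These are $1$ at odd
  primes outside $\cA$, and they are bounded at the remaining primes.

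  We check that none of them vanishes. Outside $\cA$, we may scale $\sqrt{-m}$ to be
  a unit. If $v \in \cA$ and $v(m)$ is odd, then $\sqrt{-m}$ embeds as an
  Atkin--Lehner element. If $v \in \cA$ and $m$ is a square in $F_v$, then
  $F_v(\sqrt{-m}) = F_v(\sqrt{-1})$. This algebra is an unramified field when $B$ is
  ramified at $v$, and it is split otherwise, so its ring of integers embeds in
  the local order. The Brauer--Siegel theorem now gives the result.
\end{proof}

Next, let $\Lambda$ be a finite set of rational primes $\lambda \ge 5$ that split
in $F$ and lie under no prime of $\cA \cup \{\fp\}$. Choose a prime of $F$ above
each $\lambda$, and write $\chi_\lambda$ for its quadratic residue character. By
Eichler's norm theorem and strong approximation \cite[Ch.~28]{Voight}, the group
$\Gamma_*$ surjects onto
\[
P = \Big\{ (m, (g_\lambda)) \in \cG \times \prod_{\lambda \in \Lambda} \PGL_2(\FF_\lambda)
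\ : \ \chi_\lambda(\det g_\lambda) = \chi_\lambda(m) \text{ for all } \lambda \Big\}.
\]
The preimage $\Gamma_H$ of any subgroup $H \subset P$ is admissible, since the finite
group $\cG$ is detected by local square classes at finitely many primes other than
$\fp$.

\begin{lemma}
  \label{lem:genus}
  Suppose that every elliptic element of $\Gamma_H$ has order~2. Let $I(m)$ be the
  number of elements $(m,(g_\lambda)) \in H$ in which every $g_\lambda$ has
  order~2. Then the genus $g_H$ of $\Gamma_H\backslash\fH$ satisfies
  \[
  g_H - 1 = [P:H]\,a_* - \frac{\#\cG}{4\,\#H} \sum_{m \in \cG} \mu(m) I(m)
  \prod_{\lambda \in \Lambda} \big(\lambda - \chi_\lambda(-m)\big).
  \]
\end{lemma}

\begin{proof}
  Let $\gamma \in \Gamma_*$ be an involution of norm $m$. It has trace zero, so it
  has order~2 modulo each $\lambda$. The involutions in $\PGL_2(\FF_\lambda)$ with
  determinant class $m$ form a single orbit under $\PSL_2(\FF_\lambda)$, of size
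  $c_\lambda = \lambda(\lambda + \chi_\lambda(-m))/2$. Hence, $\gamma$ has
  $[P:H]\, I(m)/\prod c_\lambda$ fixed points on $P/H$. They fall into
  $Z(\gamma)$-orbits of size $\#Z(\gamma)/2$, one for each elliptic point of
  $\Gamma_H$ above the fixed point of $\gamma$. Now apply \eqref{eq:GB}, noting that
  $\#P = \#\cG \prod \lambda(\lambda^2-1)/2$.
\end{proof}


\section{Counting with Klein four-groups}
\label{sec:klein}

The following lemma stores $st$ bits of information in a subgroup of a product of
only $O(s+t)$ Klein four-groups. It is responsible for the square root in
Theorem~\ref{thm:main}.

\begin{lemma}
  \label{lem:klein}
  Fix $s,t \ge 1$. Set $V = \FF_2^{s+2t-1}$ and $n = 2s+5t-3$. Given integers
  $0 \le e_1, \ldots, e_s < 2^t$, there are linear forms
  $\delta_1, \ldots, \delta_s$ on $V$ and an injective linear map
  $(\phi_1, \ldots, \phi_n) : V \to (\FF_2^2)^n$ with the following property. Call
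  $v \in V$ \textbf{full} if $\phi_j(v) \ne 0$ for all $j$. Then each full vector
  has $\delta_i(v) = 1$ for exactly one index $i$, and this index occurs for
  exactly $e_i$ full vectors.
\end{lemma}

\begin{proof}
  Give $V$ coordinates $\iota$, $\delta_1, \ldots, \delta_{s-1}$,
  $\eta_1, \ldots, \eta_{t-1}$, and $y_0, \ldots, y_{t-1}$. Define $\delta_s$ and
  $\eta_0$ by $\sum \delta_i = \sum \eta_j = \iota$. Each $\phi_j$ will be a pair of
  linear forms. The pair $(\iota,\iota)$ forces $\iota = 1$ on full vectors. For each of
  the other $s+2t-2$ coordinates $z$, we include the pair $(z, z+\iota)$. These
  impose no further condition, and they make the map injective.

  For linear forms $\alpha$ and $\beta$, the pair $(\alpha+\iota, \beta+\iota)$
  imposes the condition $\alpha\beta = 0$. Write $e_i = \sum_j e_{ij}2^j$ in binary,
  set $E_j = \sum_i e_{ij}\delta_i$, and impose
  \begin{align*}
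    \delta_i(\delta_1 + \cdots + \delta_{i-1}) &= 0 \quad (2 \le i \le s), &
    \eta_j(E_j + \iota) &= 0 \quad (0 \le j < t), \\
    \eta_j(\eta_0 + \cdots + \eta_{j-1}) &= 0 \quad (1 \le j < t), &
    y_j(\eta_0 + \cdots + \eta_j) &= 0 \quad (0 \le j < t).
  \end{align*}
  We have now used $n$ pairs. The left column says that exactly one $\delta_i$ and
  exactly one $\eta_j$ equal~1. Given $i$ and $j$, the right column says that
  $e_{ij} = 1$ and $y_j = \cdots = y_{t-1} = 0$. This leaves $e_{ij}2^j$ solutions,
  and summing over $j$ gives $e_i$.
\end{proof}


\section{Shifted primes}
\label{sec:primes}

Our goal for this section is to place a product of shifted primes in an interval
much shorter than the square root of its endpoints. We first show that almost
every integer without small prime factors can be completed to a shifted prime by
a divisor of one fixed number. This lets us treat the largest prime as though it
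were an unrestricted variable. We refer to \cite{FI} for standard sieve theory.

\subsection{Completing an integer to a shifted prime}

Let $x$ be large, and set $L = \log x$ and $W = \exp(L^{0.24})$. An integer $n$ is
\textbf{rough} if $P^-(n) > W$. Write $\Pi(z) = \prod_{l \le z}(1-1/l)$; in this
section $l$ always denotes a prime. Given constants
$0.1 < a_1 < \cdots < a_K < 0.2$, define the \textbf{bands}
\[
\cP_i = \{ l \ : \ \exp(L^{a_i}) \le l \le \exp(2L^{a_i}) \}.
\]
Let $\omega_i(h)$ be the number of primes in $\cP_i$ that divide $h$, and set
\[
V_i = \sum_{l \in \cP_i} \frac1l = \log 2 + o(1), \qquad
\cW(h) = \prod_{i=1}^K \frac{2^{1-\omega_i(h)}\,\omega_i(h)}{V_i} \ll 1.
\]
We quote two results. The first is a special case of the one-sided marked Type~II
estimate in \cite[\S3]{OpenAI}, and the second is a special case of
\cite[Cor.~1.1]{FR}.

\begin{theorem}[OpenAI]
  \label{thm:typeII}
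  Fix $\delta, B > 0$, and let $K$ be sufficiently large in terms of $\delta$ and
  $B$. Suppose that $M, N \ge x^\delta$ and $MN \asymp x$. Let $|\Phi| \le 1$ satisfy
  $\Phi(lh) = \Phi(h)$ for every prime $l$ in the bands, and let $|\beta_k| \le 1$ be
  supported on rough integers in $[N,2N]$. Then for any interval $I \subset [M,2M]$,
  \[
  \sum_{m \in I} \sum_k \left( \mathbf{1}_{m \text{ prime}} -
  \frac{\mathbf{1}_{m \text{ rough}}}{\Pi(W)\log m} \right)
  \beta_k\, \Phi(mk-1)\cW(mk-1) \ll xL^{-B}.
  \]
\end{theorem}

\begin{theorem}[Fouvry--Radziwi\l\l]
  \label{thm:typeI}
  Suppose that $MN \asymp x$ and $\exp(L^{0.1}) \le N \le \exp(2L^{0.2})$. Let
  $(\alpha_h)$ be bounded and supported on $(M,2M]$, and let $l$ run over the primes
  in a subinterval of $(N,2N]$. Then for every fixed $B$,
  \[
  \sum_{r \le x^{0.51}} \bigg| \sum_{r \mid hl+1} \alpha_h -
  \frac{1}{\varphi(r)} \sum_{(hl,r)=1} \alpha_h \bigg| \ll xL^{-B}.
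  \]
\end{theorem}

\begin{proposition}
  \label{prop:multiplier}
  Fix positive integers $A$ and $Q$, with $Q$ odd. For all large $x$, there are a
  number $Y = x^{1+o(1)}$ and an integer $u \le \exp(\sqrt{L})$ with
  $P^-(u) \ge \exp(L^{0.1})$ that have the following property. For all but
  $O(YL^{-A})$ rough integers $b \in [Y, 1.1Y]$, there is a divisor $d \mid u$ such
  that $2Qbd+1$ is prime.
\end{proposition}

We will choose $u$ at random. Take $K \ge 5$ large in terms of $A$. Let $\pi_i$ be
the probability measure proportional to $2^{-\omega_i(d)}\omega_i(d)/d$ on the
integers $d > 1$ composed of primes in $\cP_i$. The normalizing constant is
$\asymp 1$, each atom has mass $O(\exp(-L^{0.1}))$, and the mean of $\log d$ is
$O(L^{0.2})$. Let $\pi$ be the law of $d = d_1 \cdots d_K$, where the $d_i$ are
independent with laws $\pi_i$. Then $\pi(d) \asymp \cW(d)/d$ on the support of
$\pi$. By Markov's inequality and the pigeonhole principle, there is $D$ such that
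\[
\log D \ll L^{0.2} \qquad \text{and} \qquad \pi\{D < d \le 1.1D\} \gg L^{-0.2}.
\]
Set $Y = x/(2QD)$. Say that $d$ is a \textbf{hit} for $b$ if $d \le x$ and $2Qbd+1$ is
prime.

\begin{lemma}
  \label{lem:hits}
  For all but $YL^{-A}$ rough integers $b \in [Y,1.1Y]$, the hits for $b$ have
  $\pi$-measure at least $L^{-1.21}$.
\end{lemma}

\begin{proof}
  Let $E$ be the set of exceptions, and suppose that $\#E > YL^{-A}$. Set
  $\Phi(h) = 1$ if removing all of the band primes from $h$ leaves $2Qb$ with
  $b \in E$, and set $\Phi(h) = 0$ otherwise. Define $a(n) = \Phi(n-1)\cW(n-1)$ for
  $x < n-1 \le 2x$, and $a(n) = 0$ for other $n$. Our choice of $D$ gives
  \[
  \cX := \sum_n a(n) \gg \#E \cdot DL^{-0.2} \gg xL^{-A-1}.
  \]
  We will show that
  \begin{equation}
    \label{eq:primes}
    \sum_l a(l)\log l \gg \cX.
  \end{equation}
  Each prime counted here is $2Qbd+1$ with $d \asymp D$, so that
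  $a(l) \ll D\pi(d)$. Thus \eqref{eq:primes} implies that the hits for some
  $b \in E$ have measure $\gg L^{-1.2}$, which is a contradiction.

  \medskip
  \noindent \textbf{Step 1.} Let $\rho(r) = 1/\varphi(r)$ if $(r,2Q) = 1$, and let
  $\rho(r) = 0$ otherwise. We claim that for every fixed $B$,
  \begin{equation}
    \label{eq:level}
    \sum_{r \le x^{0.51}} \Big| \sum_{r \mid n} a(n) - \rho(r)\cX \Big| \ll xL^{-B}.
  \end{equation}
  Unless $n-1$ is divisible by the square of a prime in $\cP_1$, we have
  \[
  \Phi(n-1)\cW(n-1) = \sum_{\substack{hl = n-1 \\ l \in \cP_1}} \alpha_h, \qquad
  \alpha_h = \Phi(h)\,\frac{2^{-\omega_1(h)}}{V_1}
  \prod_{i \ge 2} \frac{2^{1-\omega_i(h)}\omega_i(h)}{V_i}.
  \]
  Both sides are bounded, and there are $O(x\exp(-L^{0.1}))$ exceptional $n$, so
  these are negligible by Cauchy--Schwarz. Cut the range of $l$ into intervals of
  relative length $L^{-B'}$. This separates the variables in the condition
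  $x < hl \le 2x$, at a cost of $xL^{-B'+O(1)}$. Now apply Theorem~\ref{thm:typeI}.
  When $(r,2Q) = 1$, we may drop the condition $(n-1,r) = 1$ from its main term
  with negligible total error, because every prime factor of $(n-1)/2Q$ is at
  least $\exp(L^{0.1})$. This proves \eqref{eq:level}.

  \medskip
  \noindent \textbf{Step 2.} Let $\delta > 0$ be a small absolute constant, and set
  $z = x^\delta$. Writing $\log n$ as a sum over the prime factors of $n$, we obtain
  \[
  \sum_l a(l)\log l = T_0 - T_1 - T_2 + O(x^{1-\delta/2}),
  \]
  where
  \begin{gather*}
    T_0 = \sum_{P^-(n) > z} a(n)\log n, \qquad
    T_1 = \sum_{z < l \le \sqrt{x}} \log l \sum_{\substack{l \mid n \\ P^-(n) > z}} a(n), \\
    T_2 = \sum_{\substack{k > 1 \\ P^-(k) > z}} \ \sum_{l > \sqrt{x}} a(lk)\log l.
  \end{gather*}
  Set $\fS = \prod_l (1-\rho(l))(1-1/l)^{-1} > 0$. Let $\mathcal{E}$ denote any
  quantity of size $O(\delta^{-1}\exp(-1/(200\delta))) + o(1)$, and let $\gamma_0$ be
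  Euler's constant. Mertens' theorem gives $\Pi(z)L \sim e^{-\gamma_0}/\delta$. Using
  \eqref{eq:level} and the fundamental lemma of the sieve with level $x^{0.009}$, we
  find that
  \[
  T_0 = \fS\cX\left(\frac{e^{-\gamma_0}}{\delta} + \mathcal{E}\right), \qquad
  T_1 = \fS\cX\left(\frac{e^{-\gamma_0}}{\delta}\Big(\frac12 - \delta\Big) + \mathcal{E}\right).
  \]

  \medskip
  \noindent \textbf{Step 3.} In $T_2$, separate the variables as in Step~1, and apply
  Theorem~\ref{thm:typeII} with partial summation. For $K$ large in terms of $A$,
  this gives
  \[
  T_2 = \frac{1}{\Pi(W)} \sum_{\substack{k > 1 \\ P^-(k) > z}} \
  \sum_{\substack{m > \sqrt{x} \\ m \text{ rough}}} a(mk) + o(\cX).
  \]
  Only $k < 3\sqrt{x}$ occur, so we may again use \eqref{eq:level} and the
  fundamental lemma. The terms with $k > \sqrt{x}$ contribute $o(\cX)$. For the
  others, the condition $m > \sqrt{x}$ is automatic, and we get
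  \[
  \frac{T_2}{\fS\cX} = \sum_{\substack{1 < k \le \sqrt{x} \\ P^-(k) > z}}
  \frac{1}{\varphi(k)} + o(1) = \int_1^{1/(2\delta)} \omega(v)\,dv + o(1)
  = e^{-\gamma_0}\Big(\frac{1}{2\delta}+1\Big) - 1 + \mathcal{E}.
  \]
  Here $\omega$ is Buchstab's function, which satisfies $(v\omega(v))' = \omega(v-1)$,
  $2\omega(2) = 1$, and $\omega(v) = e^{-\gamma_0} + O(e^{-v})$. We conclude that
  $T_0 - T_1 - T_2 = \fS\cX(1+\mathcal{E})$, which gives \eqref{eq:primes} when
  $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:multiplier}]
  First we show that the hits are well spread. Given $b$ and $d = d_1 \cdots d_K$,
  let $p_i(b,d)$ be the probability of getting a hit when $d_i$ is resampled and the
  other factors are held fixed. Set $k = 200(A+2)$. By the upper bound sieve, any $k$
  distinct integers are simultaneously hits for $O(Y(\log L)^kL^{-k})$ values of
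  $b \le 2Y$. The atoms of $\pi_i$ are negligible, so
  \[
  \sum_b \sum_d \pi(d)\, p_i(b,d)^k \ll Y(\log L)^kL^{-k}.
  \]
  Markov's inequality now shows that, for all but $O(YL^{-A})$ values of $b$, the set
  of $d$ with $\max_i p_i(b,d) > L^{-0.99}$ has measure at most $L^{-2}$.

  Fix such a $b$ that also satisfies the conclusion of Lemma~\ref{lem:hits}. Let $G$
  be the set of hits with $\max_i p_i(b,d) \le L^{-0.99}$. Then $G$ has measure
  $\sigma \ge L^{-1.22}$, while its conditional measure given any proper subset of
  the factors $d_i$ is at most $L^{-0.99}$.

  Draw $J = \lceil L^{1/4} \rceil$ independent samples from each $\pi_i$. Form the
  $J^K$ products that use one sample from each band, and let $Z$ count those that
  lie in $G$. Then $Z$ has mean $J^K\sigma$. Sorting pairs of products according to
  the samples they share, we see that its variance is
  $O(J^{2K-1}\sigma L^{-0.99} + J^K\sigma)$. As $K \ge 5$, Chebyshev's inequality shows
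  that $Z = 0$ with probability $O(L^{-0.02})$.

  Repeat the experiment $50A$ times, and let $u$ be the product of all of the
  samples. The expected number of rough $b \in [Y,1.1Y]$ with no hit dividing $u$ is
  $O(YL^{-A})$, and the expected value of $\log u$ is $O(L^{0.45})$. Some outcome is
  at most three times the expectation in both respects.
\end{proof}

\subsection{Short intervals}

From now on, set $\kappa = 1000$.

\begin{proposition}
  \label{prop:short}
  Fix an odd integer $Q$ and $\kappa$ reduced residue classes modulo $4Q$. For all
  large $x$, there is an integer $u \le \exp(\sqrt{\log x})$ with $P^-(u) > \log x$
  that has the following property. If $X = x^{0.998+o(1)}$, then there are an odd
  integer $b$, a divisor $d \mid u$, and primes $r_1, \ldots, r_\kappa$ in the given
  classes such that $\ell = 2Qbd+1$ is prime,
  \[
  \ell = x^{0.45+o(1)}, \qquad r_j = x^{0.000548+o(1)}, \qquad
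  X < b\prod_{j=1}^\kappa (r_j+1) \le X + x^{0.49}.
  \]
\end{proposition}

\begin{proof}
  Apply Proposition~\ref{prop:multiplier} with $A = 2\kappa+1$ and with $x^{0.45}$ in
  place of $x$. This provides $u$ and $Y = x^{0.45+o(1)}$, and it fixes the meaning of
  ``rough''. Set $y = x^{0.49}$ and $L = \log x$, and define $R$ by
  $R^\kappa = X/(1.05Y)$. Let $\gamma(c)$ be the number of representations
  $c = \prod (r_j+1)$, where $r_j$ is a prime in the $j$th class and
  $R \le r_j+1 \le (1+10^{-5})R$. If $\gamma(c) > 0$ and $X < bc \le X+y$, then
  $b \in [Y,1.1Y]$. We count these pairs $(b,c)$ with weight $\gamma(c)$.

  Write $\psi(\xi) = \xi - \lfloor \xi \rfloor - 1/2$. For $k \le x^{0.001}$, the pairs
  with $k \mid b$ have total weight
  \[
  \sum_c \gamma(c)\left( \frac{y}{kc} - \psi\Big(\frac{X+y}{kc}\Big)
  + \psi\Big(\frac{X}{kc}\Big) \right).
  \]
  Let $Z$ be $X/k$ or $(X+y)/k$. Since $c = x^{0.548+o(1)}$, Vaaler's approximation to
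  $\psi$ \cite[Thm.~A.6]{GK} gives
  \[
  \sum_c \gamma(c)\psi(Z/c) \ll x^{0.478+o(1)} + \sum_{h \le x^{0.07}} \frac{|S_h|}{h},
  \qquad S_h = \sum_c \gamma(c)\exp(2\pi i hZ/c).
  \]
  Factor $c = c_1c_2$, where $c_1$ is the product of the first $\kappa/4$ terms. Then
  $c_1 = x^{0.137+o(1)}$, and $c_2$ lies in a dyadic range of size
  $C_2 = x^{0.411+o(1)}$. Apply Cauchy--Schwarz with $c_2$ outside, letting it run
  over all integers in that range. For $c_1 \ne c_1'$, the phase
  $hZ(1/c_1 - 1/c_1')/c_2$ has size $T$ with
  $x^{0.312+o(1)} \le T \le x^{0.52+o(1)}$. The second derivative test
  \cite[Thm.~2.2]{GK} bounds the sum over $c_2$ by
  $O(T^{1/2} + C_2T^{-1/2}) \le x^{0.26+o(1)}$. Hence,
  \[
  |S_h|^2 \le x^{0.411+o(1)}\left( x^{0.548} + x^{0.274+0.26} \right) = x^{0.959+o(1)}.
  \]
  It follows that the pairs with $k \mid b$ have weight $\cX/k + O(x^{0.48})$, where
  $\cX = y\sum \gamma(c)/c \gg yL^{-\kappa}$. By the fundamental lemma, the pairs with
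  $b$ rough have weight $\gg yL^{-\kappa-1}$.

  On the other hand, $\gamma(c)$ is at most the $\kappa$-fold divisor function of $c$.
  Since $y/Y = x^{0.04+o(1)}$, Shiu's theorem \cite{Shiu} shows that the pairs with a
  given $b$ have weight $O(yY^{-1}L^{\kappa-1})$. So the exceptional $b$ in
  Proposition~\ref{prop:multiplier} account for only $O(yL^{-\kappa-2})$, and some
  rough $b$ that is not exceptional must occur.
\end{proof}


\section{Curves of prescribed genus}
\label{sec:genus}

We now prove Theorem~\ref{thm:main}. We may assume that $g$ is large: after
increasing $C$, no small $g$ satisfies the hypothesis. By
Proposition~\ref{prop:ihara}, it is enough to find an admissible group of
genus~$g$.

\subsection{The maximal group}

Let $h^+$ be the narrow class number of $F$, and set $J = \kappa + h^+$. Fix distinct
odd \textbf{auxiliary primes}
\[
\theta_0, \theta_1, \ldots, \theta_J, \ z_1, z_2, z_3, z_4,
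\]
all inert in $F$ and different from $p$, such that each is a quadratic residue
modulo each of the others. We require that $\theta_0 \equiv 3 \pmod 4$ and that the
rest are $1 \pmod 4$. They exist by Dirichlet's theorem and quadratic reciprocity,
since $F$ is cyclic. Let $Q$ be $f$ times their product.

A degree-1 prime of $F$ has \textbf{type $j$}, for $1 \le j \le J$, if its norm $r$
is prime to $pQ$, $r \equiv 1 \pmod 4$, and $\theta_j$ is the only auxiliary prime that
is a nonresidue modulo $r$. Adjoin to $F$ the square roots of $-1$ and of the
auxiliary primes. Every quadratic subextension of this field is ramified at a
finite prime, so Chebotarev's theorem gives primes of each type in each narrow
ideal class. For $\kappa < j \le J$, fix a prime $\fr_j$ of type $j$, in such a way
that every narrow class is represented. For $j \le \kappa$, fix a residue class
modulo $4Q$ whose large primes are norms of primes of type $j$.

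In \S\ref{sec:level} we will apply Proposition~\ref{prop:short} to these classes to
get primes $r_1, \ldots, r_\kappa$ and $\ell$, with $\ell \equiv 3 \pmod 4$ and
$\ell \equiv 1 \pmod Q$. Given any such primes, choose $\fr_1, \ldots, \fr_\kappa$ and
$\fl$ above them, and set
\[
\cA = \{\fl, \fr_1, \ldots, \fr_J\} \cup \{\text{auxiliary primes}\}.
\]
The members of $\cA$ with norm $3 \pmod 4$ are $\fl$, together with $\theta_0$ if
$[F:\QQ]$ is odd. Adding $[F:\QQ]-1$ real places gives an even number of places. So
the algebra $B$ and the group $\Gamma_*$ of Section~\ref{sec:shimura} exist. Note that
$\#\cA$ and $\#\cG$ are constants.

\begin{lemma}
  \label{lem:live}
  For each $S \subset \{\fl, \fr_1, \ldots, \fr_\kappa\}$, there is a class $m \in \cG$ with
  $|m| \asymp \prod_{v \in S} Nv$ such that $mz$ is live for every divisor $z$ of
  $z_1z_2z_3z_4$. If $S$ is empty, we may take $m = 1$.
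\end{lemma}

\begin{proof}
  There is a totally positive $m_0$ whose set $S'$ of primes of odd valuation
  consists of $S$ and some of the $\fr_j$ with $j > \kappa$. (Take $m_0 = 1$ if $S$ is
  empty.) Let $I$ be the set of $j$ such that $m_0$ is not a square at $\fr_j$. In
  particular, $j \in I$ if $\fr_j \in S'$. Set $m = m_0\prod_{j \in I}\theta_j$. By the
  definition of type, $m$ is a square at each $\fr_j \notin S'$.

  Let $\theta$ be an auxiliary prime other than the $\theta_j$ with $j \in I$. As
  $\theta$ is inert, $m$ is a square at $\theta$ if its norm to $\QQ$ is. Up to squares,
  this norm is a product of other auxiliary primes, norms of primes $\fr_j$ with
  $j \in I$, and possibly $\ell$. All of these are residues modulo $\theta$, by
  reciprocity. So $m$ is a square at $\theta$.

  Reciprocity also shows that $\theta_0$ is a nonsquare at $\fl$. It is a square at
  every other member of $\cA$ except itself. If $\fl \notin S$ and $m$ is not a square
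  at $\fl$, we replace $m$ with $m\theta_0$. Now $m$ is live and is a square at each
  $z_i$. Finally, $z_i$ is a square at every member of $\cA$ except itself.
\end{proof}

Write $\alpha(m) = \#\cG \cdot \mu(m)/4$. By Lemmas~\ref{lem:mu} and~\ref{lem:live}, the
numbers $\alpha(z_3)$ and $\alpha(z_4)$ range over a finite set of positive rationals as
$\cA$ varies. We can therefore fix a positive integer $\nu$ such that, for every
choice of $\cA$ and every $m \in \cG$,
\begin{equation}
  \label{eq:nu}
  \nu c_F, \qquad \nu\alpha(m), \qquad \frac{\nu}{2\alpha(z_3)}, \qquad
  \frac{\nu}{2\alpha(z_4)} \qquad \text{are integers.}
\end{equation}

\subsection{The level and the area}
\label{sec:level}

Set
\[
x = g, \qquad t = \lceil \sqrt{\log x}\, \rceil, \qquad
t' = \lfloor t/1000 \rfloor, \qquad s = (2\kappa+3)(t'+1).
\]
Let $V$ and $n \asymp t$ be given by Lemma~\ref{lem:klein} for the parameters $s$ and
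$2t$. We take
\[
\Lambda = \{\lambda_0, \lambda_1, \lambda_2\} \cup \Lambda_1 \cup \Lambda_2
\]
to consist of distinct primes that split in $F$, differ from the primes fixed so
far, and satisfy the conditions in Table~\ref{tab:level}.

\begin{table}[ht]
  \begin{tabular}{c|l|c|c|c|c}
    Primes & Congruences & $z_1$ & $z_2$ & $z_3$ & $z_4$ \\
    \hline \hline
    $\lambda_1$ & $-1$ mod $4\nu_2$ & & & $-$ & $-$ \\
    $\lambda_2$ & $1$ mod $4$, \ $-1$ mod $fz_3z_4\nu_{\mathrm{odd}}$ & & & $+$ & $+$ \\
    $\Lambda_1$ & $1$ mod $4$, \ $-1$ mod $z_3$ & $-$ & $+$ & $+$ & $+$ \\
    $\Lambda_2$ & $1$ mod $4$ & & $-$ & $+$ & $+$ \\
    $\lambda_0$ & $1$ mod $4fz_4u\Omega$ & & & $-$ & $+$ \\
  \end{tabular}
  \caption{The primes of the level. Here $\nu_2$ and $\nu_{\mathrm{odd}}$ are the
    2-part and odd part of $\nu^2$. The last four columns prescribe
    $\chi_\lambda(z_i)$; a blank entry is unconstrained.}
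  \label{tab:level}
\end{table}

The primes $\lambda_1, \lambda_2 \ge 5$ are fixed. The set $\Lambda_1$ has $n \cdot \#\cG$
elements, all between $t$ and $O(t\log t)$. The set $\Lambda_2$ has $t'$ elements, all in
$[\exp(t), 2\exp(t)]$, so their product is $x^{0.001+o(1)}$. Define
\[
\Omega = (\lambda_1-1) \cdot \frac{\lambda_2-1}{2} \cdot 2^{\,n+t'}
\prod_{\lambda \in \Lambda_1} \frac{\lambda-1}{2}.
\]
This is an integer of size $x^{o(1)}$ that is prime to $z_3$. Let $u$ be given by
Proposition~\ref{prop:short}. It is also prime to $z_3$, so Linnik's theorem supplies
$\lambda_0 = x^{o(1)}$.

The product of the numbers $\lambda - 1$ for $\lambda \in \Lambda_1$ divides
$(\max\Lambda_1)!$. Hence, $\nu\Omega$ divides $k!$ for all
$k \ge C\sqrt{\log g}\,\log\log g$, provided that $C$ is large. The hypothesis of the
theorem is used only through the resulting statement that
\begin{equation}
  \label{eq:unit}
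  g-1 \in \epsilon\ZZ, \qquad \text{where } \epsilon = 2^{-\dim V}\nu\Omega.
\end{equation}

The subgroup $H$ that we construct below will have order
\begin{equation}
  \label{eq:order}
  \#H = 2^{\dim V} \cdot 2^{\#\Lambda_1 - n + 2} \cdot \frac{\lambda_0-1}{2h}
  \prod_{\lambda \in \Lambda_2} \frac{\lambda-1}{2},
\end{equation}
where $h = u/d$ and $\ell = 2Qbd+1$. Since $h(\ell-1) = 2Qub$, formula \eqref{eq:area}
shows that the main term in Lemma~\ref{lem:genus} will be
\[
M := [P:H]\,a_* = R \cdot b\prod_{j=1}^\kappa (r_j+1),
\]
where $R = x^{0.002+o(1)}$ is determined by the choices we have already made. Now
apply Proposition~\ref{prop:short} with $X = (g-1+\epsilon\lambda_0^2)/R$. This fixes
$b$, $d$, $\ell$, and the $r_j$, and hence $\cA$, $\Gamma_*$, and $M$. We obtain
\begin{equation}
  \label{eq:Delta}
  M - (g-1) = \epsilon\lambda_0^2 + \Delta, \qquad 0 < \Delta \le x^{0.493}.
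\end{equation}

\subsection{The subgroup}

By the pigeonhole principle, there are $n$ primes $\lambda^{(1)}, \ldots, \lambda^{(n)}$ in
$\Lambda_1$ whose residue characters all restrict to the same character $\chi$ of $\cG$.
Call them \textbf{active}. Call $\lambda_1$, $\lambda_2$, and the remaining primes of
$\Lambda_1$ \textbf{idle}.

Apply Lemma~\ref{lem:live} to the $2\kappa+1$ sets
\[
\{\fr_1, \ldots, \fr_j\} \quad (1 \le j \le \kappa), \qquad
\{\fl, \fr_1, \ldots, \fr_j\} \quad (0 \le j \le \kappa).
\]
Multiplying the resulting classes by $z_1$, $z_2$, and $z_3$ in turn, as needed, we
arrange that each satisfies
\begin{itemize}
\item $\chi(m) = 1$;
\item $\chi_\lambda(m) = 1$ for at least half of the primes $\lambda \in \Lambda_2$; and
\item $\chi_{\lambda_0}(m) = 1$.
\end{itemize}
These are the \textbf{large classes}. The \textbf{small classes} are $z_3$ and $z_4$.
All $2\kappa+3$ classes are live and lie in the kernel of $\chi$.

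To each of these classes $m$ we attach a chain of subsets $T \subset \Lambda_2$. It begins
with $\{\lambda \in \Lambda_2 : \chi_\lambda(m) = -1\}$ and grows by one prime at a time until
it reaches $\Lambda_2$. Repeat the last set, if necessary, so that the chain has $t'+1$
terms. List the resulting pairs as $(m_1,T_1), \ldots, (m_s,T_s)$.

Let $0 \le e_1, \ldots, e_s < 4^t$ be arbitrary integers, and take $\delta_i$ and $\phi_j$
from Lemma~\ref{lem:klein}. For $v \in V$, define
\[
m(v) = \prod_i m_i^{\delta_i(v)}, \qquad
\beta_{\lambda_0}(v) = \sum_i \delta_i(v), \qquad
\beta_\lambda(v) = \sum_{i \,:\, \lambda \in T_i} \delta_i(v) \quad (\lambda \in \Lambda_2).
\]
Let $H$ consist of the elements $(m(v),(g_\lambda)) \in P$, with $v \in V$, that satisfy the
following conditions.
\begin{itemize}
\item At $\lambda = \lambda^{(j)}$, we identify $\FF_2^2$ with a Klein four-group in
  $\PSL_2(\FF_\lambda)$ and require $g_\lambda = \phi_j(v)$. This is consistent because
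  $\chi(m(v)) = 1$.
\item At an idle prime, $g_\lambda$ lies in a fixed Klein four-group that is not
  contained in $\PSL_2(\FF_\lambda)$.
\item At $\lambda \in \Lambda_2 \cup \{\lambda_0\}$, we require
  $g_\lambda = \left(\begin{smallmatrix} a & 0 \\ 0 & 1 \end{smallmatrix}\right)$ if
  $\beta_\lambda(v) = 0$, and
  $g_\lambda = \left(\begin{smallmatrix} 0 & a \\ 1 & 0 \end{smallmatrix}\right)$ if
  $\beta_\lambda(v) = 1$. At $\lambda_0$, we also require $a$ to be an $h$th power. (Recall
  that $h$ is odd and divides $\lambda_0 - 1$.)
\end{itemize}
These conditions define a subgroup, and an element of $H$ determines $v$.
Table~\ref{tab:local} lists the number of choices for $g_\lambda$ once $v$ is given,
which confirms \eqref{eq:order}. Reduction modulo an active prime is injective on
finite subgroups of $\Gamma_*$, because these have bounded order. Thus every elliptic
element of $\Gamma_H$ has order~2.

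\begin{table}[ht]
  \renewcommand{\arraystretch}{1.25}
  \begin{tabular}{l|c|c|c}
    Prime & Choices & Involutions & $f_\lambda(i)$ \\
    \hline \hline
    active & $1$ & $1$ & $\lambda-1$ \\
    idle, $\chi_\lambda(m_i) = 1$ & $2$ & $1$ & $(\lambda-\chi_\lambda(-m_i))/2$ \\
    idle, $\chi_\lambda(m_i) = -1$ & $2$ & $2$ & $\lambda-\chi_\lambda(-m_i)$ \\
    $\lambda \in \Lambda_2 \smallsetminus T_i$ & $(\lambda-1)/2$ & $1$ & $2$ \\
    $\lambda \in T_i$ & $(\lambda-1)/2$ & all & $\lambda-\chi_\lambda(m_i)$ \\
    $\lambda_0$ & $(\lambda_0-1)/2h$ & all & $\lambda_0-\chi_{\lambda_0}(m_i)$ \\
  \end{tabular}
  \caption{The possible $g_\lambda$ for a full vector $v$ with $\delta_i(v) = 1$. The
    factor $f_\lambda(i)$ is $\lambda - \chi_\lambda(-m_i)$ times the proportion of
    involutions.}
  \label{tab:local}
\end{table}

Only full vectors contribute to the numbers $I(m)$. Lemmas~\ref{lem:genus}
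and~\ref{lem:klein} therefore give
\begin{equation}
  \label{eq:weights}
  g_H - 1 = M - \sum_{i=1}^s e_iw_i, \qquad
  w_i = 2^{-\dim V}\alpha(m_i)\prod_{\lambda \in \Lambda} f_\lambda(i).
\end{equation}
Neither $M$ nor the \textbf{weights} $w_i$ depend on the integers $e_i$.

\subsection{Hitting the genus}

It remains to solve $\sum e_iw_i = M - (g-1)$. We need to know the divisibility
properties of the weights and their sizes.

\begin{lemma}
  \label{lem:weights}
  With $\epsilon$ as in \eqref{eq:unit}, the following hold.
  \begin{enumerate}
  \item $M \in \epsilon\ZZ$.
  \item If $m_i$ is large, then $\nu^2w_i \in \epsilon\ZZ$.
  \item Let $w'$ and $w''$ be the weights of $(z_3,\varnothing)$ and $(z_4,\varnothing)$.
    Then $\epsilon(\lambda_0+1)/2 \in w'\ZZ$ and $\epsilon(\lambda_0-1)/2 \in w''\ZZ$.
  \item For every real $\xi \in [x^{0.0009}, x^{0.493}]$, there is an index $i$ with $m_i$
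    large such that $\nu^2w_i \le \xi \le 2\exp(t)\,\nu^2w_i$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  From \eqref{eq:order} and the definition of $\Omega$, we find that
  \[
  \frac{\nu M}{\epsilon} = \#\cG \cdot a_* \cdot h\lambda_0(\lambda_0+1) \cdot
  \frac{\lambda_1(\lambda_1+1)}{4}
  \prod_{\lambda \in \Lambda_1 \cup \Lambda_2 \cup \{\lambda_2\}} \frac{\lambda(\lambda+1)}{2}.
  \]
  The product of the factors at $\lambda_1$ and $\lambda_2$ is divisible by $\nu^2$, and
  $\nu a_*$ is an integer. This proves (1).

  Every $f_\lambda(i)$ is an integer. If $m_i$ is large, then
  $f_{\lambda_0}(i) = \lambda_0-1$ is divisible by $\Omega$. So (2) follows from
  \eqref{eq:nu}.

  Comparing the two tables gives
  \[
  w' = \frac{\epsilon}{\nu}\,\alpha(z_3)(\lambda_0+1), \qquad
  w'' = \frac{\epsilon}{\nu}\,\alpha(z_4)(\lambda_0-1).
  \]
  So (3) also follows from \eqref{eq:nu}.

  By Lemma~\ref{lem:mu}, we have
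  $w_i = x^{o(1)}|m_i|^{1/2}\prod_{\lambda \in T_i}\lambda$. Consider a large class with
  $|m|^{1/2} = x^{\sigma+o(1)}$. The weights in its chain begin at or below
  $x^{\sigma+0.0005+o(1)}$, end at $x^{\sigma+0.001+o(1)}$, and grow by a factor of at most
  $2\exp(t)$ at each step. The values of $\sigma$ that occur are
  \[
  0.000274j \quad (1 \le j \le \kappa), \qquad 0.225 + 0.000274j \quad (0 \le j \le \kappa).
  \]
  They run from $0.000274$ to $0.499$ in steps of at most $0.000274$. Hence, the ranges
  of the chains overlap, and together they cover the interval in (4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By \eqref{eq:unit} and Lemma~\ref{lem:weights}(1), the number $\Delta$ in
  \eqref{eq:Delta} lies in $\epsilon\ZZ$. Begin with all $e_i = 0$. As long as
  $\Delta \ge x^{0.0009}$, choose $i$ by applying Lemma~\ref{lem:weights}(4) to
  $\xi = \Delta$, set
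  \[
  e_i = \nu^2\left\lfloor \frac{\Delta}{\nu^2w_i} \right\rfloor < 4^t,
  \]
  and replace $\Delta$ with $\Delta - e_iw_i$. The new value is nonnegative and smaller
  than $\nu^2w_i$, so no index is chosen twice. It still lies in $\epsilon\ZZ$ by
  Lemma~\ref{lem:weights}(2).

  When this process stops, we have $0 \le \Delta < x^{0.0009}$, and it remains to account
  for $\epsilon\lambda_0^2 + \Delta = N\epsilon$, where $N \ge \lambda_0^2$ is an integer. Any
  such $N$ is a nonnegative integer combination of the consecutive integers
  $(\lambda_0 \pm 1)/2$. By Lemma~\ref{lem:weights}(3), there are integers
  $N', N'' \ge 0$ such that
  \[
  N\epsilon = N'w' + N''w''.
  \]
  Since $\epsilon$, $\lambda_0$, $w'$, and $w''$ all have size $x^{o(1)}$, both $N'$ and $N''$
  are at most $x^{0.0009+o(1)}$.

  The chain for $z_3$ begins with the empty set, and its weights are
  \[
  w'\prod_{\lambda \in T} \frac{\lambda-1}{2}.
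  \]
  Each is an integer multiple of the one before it, with ratio less than $\exp(t)$,
  and the last is $w'x^{0.001+o(1)}$. Writing $N'$ in the corresponding mixed radix
  expresses $N'w'$ as a combination of these weights with coefficients
  $0 \le e_i < \exp(t)$. We do the same for $N''w''$ with the chain for $z_4$.

  We now have $\sum e_iw_i = M - (g-1)$ with $0 \le e_i < 4^t$ for all $i$. By
  \eqref{eq:weights}, the admissible group $\Gamma_H$ has genus exactly $g$, and
  Proposition~\ref{prop:ihara} shows that $N_q(g) \ge (\sqrt{q}-1)(g-1)$.
\end{proof}


\end{document}
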